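\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Bubble towers for Lane-Emden problems]{A short proof of the bubble tower asymptotics for symmetric Lane-Emden problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Marchis, Ianni and Pacella proved that a class of rotation invariant, sign changing solutions of the planar problem
\[
-\Delta u=|u|^{p-1}u\ \mbox{ in }\Omega,\qquad u=0\ \mbox{ on }\partial\Omega
\]
develops, as $p\to+\infty$, a tower made of a regular and a singular Liouville bubble. We give a short proof of their theorem. It rests on the bound $p|x||\nabla u_p(x)|\le C$, which we obtain from a single blow-up argument, without any profile decomposition.
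\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This note concerns the behavior, for large $p$, of sign changing solutions of
\begin{equation}\label{problem}
\left\{\begin{array}{ll}-\Delta u=|u|^{p-1}u&\mbox{ in }\Omega\\ u=0&\mbox{ on }\partial\Omega,\end{array}\right.
\end{equation}
where $\Omega\subset\R^2$ is smooth and bounded. Its purpose is to give a simpler proof of the main theorem of \cite{DIP}. We first recall the context.

Least energy solutions were studied by Ren and Wei \cite{RW}, who found that $p\int_\Omega|\nabla u_p|^2\to8\pi e$. Adimurthi and Grossi \cite{AG} identified their limit profile as
\begin{equation}\label{U}
U(x)=-2\log\Big(1+\frac{|x|^2}{8}\Big),\qquad -\Delta U=e^U\ \mbox{ in }\R^2,\qquad\int_{\R^2}e^U=8\pi .
\end{equation}
For nodal solutions a second profile can occur. Grossi, Grumiau and Pacella \cite{GGP} showed that the least energy radial nodal solution in a disc consists of the bubble $U$ surrounded by a much wider bubble of opposite sign, which solves
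\begin{equation}\label{sing}
-\Delta V=e^V+H\delta_0\ \mbox{ in }\R^2,\qquad \int_{\R^2}e^V<+\infty,\qquad H<0 .
\end{equation}
De Marchis, Ianni and Pacella \cite{DIP} extended this picture to domains with a finite rotational symmetry. To state their result we use the following notation:
\begin{itemize}
\item $u_p^\pm:=\max\{\pm u_p,0\}$ and $a_p^\pm:=\|u_p^\pm\|_\infty$;
\item $x_p^\pm$ is a point where $u_p=\pm a_p^\pm$, and $\mu_p^\pm:=\big(p\,(a_p^\pm)^{p-1}\big)^{-1/2}$;
\item $v_p^\pm(x):=p\,\big(u_p(x_p^\pm+\mu_p^\pm x)-u_p(x_p^\pm)\big)/u_p(x_p^\pm)$;
\item $NL_p$ is the nodal line, that is, the closure of $\{x\in\Omega:u_p(x)=0\}$.
\end{itemize}

\begin{theorem}[De Marchis, Ianni \& Pacella \cite{DIP}]\label{main}
Suppose that the smooth, bounded, simply connected domain $\Omega$ is invariant under a finite cyclic group $G$ of rotations about $O\in\Omega$, of order $|G|\ge4e$. Suppose that $u_p$ are $G$-invariant sign changing solutions of \eqref{problem} with two nodal regions, that $NL_p$ meets neither $\partial\Omega$ nor $O$, and that for some $\alpha<5$ and all large $p$
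\begin{equation}\label{energy}
p\int_\Omega|\nabla u_p|^2\le\alpha\,8\pi e .
\end{equation}
Choose the sign of $u_p$ so that $a_p^+\ge a_p^-$. Then, as $p\to+\infty$:
\begin{itemize}
\item[i)] $x_p^\pm\to O$;
\item[ii)] $NL_p$ shrinks to $O$;
\item[iii)] $v_p^+\to U$ in $C^1_{loc}(\R^2)$;
\item[iv)] every sequence of exponents has a subsequence along which $x_p^-/\mu_p^-\to-x_\infty$, with $\ell:=|x_\infty|>0$, and $v_p^-\to V(\cdot-x_\infty)$ in $C^1_{loc}(\R^2\setminus\{x_\infty\})$. Here $V$ solves \eqref{sing} with $H=-4\pi(\gamma-1)$, and
\begin{equation}\label{V}
e^{V(x)}=\frac{8\gamma^2\lambda|x|^{2\gamma-2}}{(1+\lambda|x|^{2\gamma})^2},\qquad
\gamma=\sqrt{1+\frac{\ell^2}2},\qquad\lambda=\frac{\gamma-1}{\gamma+1}\,\ell^{-2\gamma};
\end{equation}
\item[v)] $\sqrt p\,u_p\to0$ in $C^1_{loc}(\bar\Omega\setminus\{O\})$.
\end{itemize}
\end{theorem}

\begin{remark}
Solutions with these properties were constructed in \cite{DIPex}. Formula \eqref{V} is \cite[Proposition 4.4]{DIP}, and we prove it together with the rest.
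\end{remark}

The original proof begins with an inductive extraction of a maximal family of bubbles, modeled on Druet \cite{Druet}. Symmetry then reduces the family to one bubble. The minimum points require two more rescalings and the theory of isolated singularities of the Liouville equation. The variant \cite{DIPmorse}, which assumes a bound on the Morse index, follows the same scheme. Recently Wang, Wei, Wu and Zhao \cite{WWWZ} built a general theory of bubble trees and necks for this equation. They used it to show that the two bubbles in Theorem \ref{main} carry all the energy, and to compute the limits of $a_p^\pm$.

Our proof goes directly to the estimate
\begin{equation}\label{key}
p|x|^2|u_p(x)|^{p-1}+p|x||\nabla u_p(x)|\le C\qquad\mbox{in }\Omega .
\end{equation}
If the first term were unbounded, the orbit of its maximum point would carry $|G|$ disjoint bubbles, which is too much energy. The second term is then bounded by Green's formula. It follows that $pu_p$ has bounded oscillation on every circle around $O$, so the unknown shape of the nodal line no longer matters: one circle on which $u_p<0$ encloses it. Finally, a single limit in the sense of distributions gives the singular equation, the sign of $H$ and $\ell>0$.

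Several ingredients come from earlier work. Rescaling at a weighted maximum is the selection step of \cite{Druet,DIP}. Counting bubbles along an orbit, rescaling by $|x_p^-|$, and the energy bound that excludes nonradial limits are ideas of \cite{DIP}. Our proof that $\ell>0$ is a weak form of the flux argument given there. The first half of \eqref{key} is \cite[Corollary 3.7]{DIP}, and gradient bounds like the second half appear in \cite{Druet,DIPpos}; in those papers they come after the bubble decomposition. The simplification here consists in proving \eqref{key} first and deriving i), ii), iv) and v) from it. No result of these papers is assumed.

Section \ref{sec:general} contains three lemmas that need no symmetry. In Section \ref{sec:max} we treat the maximum points and prove \eqref{key}. Section \ref{sec:min} treats the minimum points and completes the proof. Section \ref{sec:further}, which is not needed for Theorem \ref{main}, uses \eqref{key} to recover the limit values found in \cite{WWWZ}.

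\section{Estimates in general domains}\label{sec:general}

In this section $(u_p)$ is any family of sign changing solutions of \eqref{problem} for which $p\int_\Omega|\nabla u_p|^2=p\int_\Omega|u_p|^{p+1}$ is bounded. We extend $u_p$ by zero to a Lipschitz function on $\R^2$. Throughout, $p$ is large, $C$ denotes constants independent of $p$, and $B_r:=B_r(O)$.

Apart from standard elliptic estimates, we use three classical facts.

\begin{itemize}
\item[(A)] \cite[Lemma 2.1]{RW} For $q\ge2$ and $u\in H^1_0(\Omega)$ one has $\|u\|_q\le D_q\sqrt q\,\|\nabla u\|_2$, where $D_q\to(8\pi e)^{-1/2}$ as $q\to+\infty$.

\item[(B)] (\cite{CL} for $\gamma=1$, \cite{PT} for $\gamma>1$.) Let $\phi\in C^2(\R^2)$ solve $-\Delta\phi=|x|^{2\gamma-2}e^\phi$, with integrable right hand side. Then its integral is $8\pi\gamma$ and, in complex notation,
\[
e^{\phi(z)}=\frac{8\gamma^2\lambda}{(1+\lambda|z^\gamma-c|^2)^2},
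\]
where $\lambda>0$, $c\in\mathbb C$, and $c=0$ unless $\gamma$ is an integer.

\item[(C)] The Dirichlet Green function of $\Omega$ satisfies $|\nabla_x\Gamma(x,y)|\le C/|x-y|$, see \cite{DS}. In the simply connected case, the only one we need, this follows from the formula $2\pi\Gamma(z,w)=\log|1-\bar wz|-\log|z-w|$ in the disc, because $|1-\bar wz|\ge|z-w|$ and the Riemann map is bi-Lipschitz.
\end{itemize}

\begin{lemma}\label{lem:basic}
We have $p\int_\Omega|u_p|^p\le C$, $\ \mu_p^\pm\to0$, $\ \liminf a_p^\pm\ge1$ and
\begin{equation}\label{lower}
\liminf_{p\to+\infty}\,p\int_\Omega(u_p^\pm)^{p+1}\ge8\pi e .
\end{equation}
\end{lemma}

\begin{proof}
The first bound is H\"older's inequality. Testing \eqref{problem} with $u_p^\pm$ gives $I:=\int|\nabla u_p^\pm|^2=\int(u_p^\pm)^{p+1}>0$. By Poincar\'e's inequality $(a_p^\pm)^{p-1}\ge\lambda_1(\Omega)$, which gives the next two claims. By (A), $I^{2/(p+1)}\le D_{p+1}^2(p+1)I$, and \eqref{lower} follows.
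\end{proof}

\begin{lemma}\label{lem:grad}
For all $x\in\Omega$ and $r>0$,
\[
p|\nabla u_p(x)|\le C\Big(\frac1r+r\sup_{B_r(x)}p|u_p|^p\Big).
\]
\end{lemma}

\begin{proof}
By Green's formula and (C), $p|\nabla u_p(x)|\le C\int_\Omega p|u_p(y)|^p|x-y|^{-1}dy$. Split the integral at $|x-y|=r$, and use $p\int|u_p|^p\le C$ in the outer part.
\end{proof}

This estimate holds up to $\partial\Omega$, so the next lemma needs no separate discussion of the boundary or of the nodal line.

\begin{lemma}\label{lem:bubble}
Let $y_p\in\Omega$, $a_p:=|u_p(y_p)|>0$ and $\mu_p:=(pa_p^{p-1})^{-1/2}$. Assume that $\mu_p\to0$ and that, for every $R>0$,
\begin{equation}\label{almostmax}
\limsup_{p\to+\infty}\ \sup_{B_{R\mu_p}(y_p)}\big(|u_p|/a_p\big)^{p-1}\le1 .
\end{equation}
Then $\liminf a_p\ge1$ and
\[
v_p(x):=p\Big(\frac{u_p(y_p+\mu_px)}{u_p(y_p)}-1\Big)\longrightarrow U\quad\mbox{in }C^1_{loc}(\R^2).
\]
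Moreover, for every $R>0$, the ball $B_{R\mu_p}(y_p)$ lies in one nodal region when $p$ is large, and
\begin{equation}\label{mass}
\frac{p}{a_p^{1+j}}\int_{B_{R\mu_p}(y_p)}|u_p|^{p+j}\longrightarrow\int_{B_R}e^U,\qquad j=0,1 .
\end{equation}
\end{lemma}

\begin{proof}
Since $pa_p^{p-1}\to+\infty$, we have $\liminf a_p\ge1$. Fix $R$. Lemma \ref{lem:grad} with $r=\mu_p$ and \eqref{almostmax} give, a.e. in $B_R$,
\[
|\nabla v_p|\le C\Big(\frac1{a_p}+\sup_{B_{(R+1)\mu_p}(y_p)}\big(|u_p|/a_p\big)^p\Big)\le C .
\]
As $v_p(0)=0$, we get $|v_p|\le CR$ in $B_R$. On the other hand $v_p=-p$ at the points corresponding to zeros of $u_p$, including those on $\partial\Omega$. Hence $B_{R\mu_p}(y_p)$ lies in one nodal region for large $p$, and $-\Delta v_p=(1+v_p/p)^p$ in $B_R$.

By elliptic estimates, every sequence has a subsequence along which $v_p\to v$ in $C^1_{loc}(\R^2)$, with $-\Delta v=e^v$ and $v(0)=0$. By \eqref{almostmax}, $v\le0$. The left hand side of \eqref{mass} equals $\int_{B_R}(1+v_p/p)^{p+j}$, which tends to $\int_{B_R}e^v$. For $j=1$ it is bounded independently of $R$, so $e^v\in L^1(\R^2)$. Now (B) gives $v=U$, whatever the subsequence.
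\end{proof}

\section{$G$-symmetric case: the maximum points and the pointwise bound}\label{sec:max}

From now on the hypotheses of Theorem \ref{main} are in force, and $m:=|G|$. Subtracting \eqref{lower} from \eqref{energy}, we find for each sign
\begin{equation}\label{upper}
\limsup_{p\to+\infty}\,p\int_\Omega(u_p^\pm)^{p+1}\le(\alpha-1)\,8\pi e<8\pi m .
\end{equation}

\begin{proposition}\label{prop:max}
We have $v_p^+\to U$ in $C^1_{loc}(\R^2)$, $\ \|u_p\|_\infty\le C$ and
\begin{equation}\label{posmass}
\liminf_{p\to+\infty}\frac p{a_p^+}\int_\Omega(u_p^+)^p\ge8\pi .
\end{equation}
\end{proposition}

\begin{proof}
Since $a_p^+=\|u_p\|_\infty$, Lemma \ref{lem:bubble} applies with $y_p=x_p^+$. The bound on $a_p^+$ follows from \eqref{mass} with $j=1$ and \eqref{energy}. Taking $j=0$ and letting $R\to+\infty$ gives \eqref{posmass}.
\end{proof}

\begin{proposition}\label{prop:key}
Estimate \eqref{key} holds.
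\end{proposition}

\begin{proof}
Let $y_p$ be a maximum point of $p|x|^2|u_p(x)|^{p-1}$, and define $a_p,\mu_p$ as in Lemma \ref{lem:bubble}. The maximum value is $(|y_p|/\mu_p)^2$. Suppose that it tends to $+\infty$ along a sequence; we may assume that the sign of $u_p(y_p)$ is fixed. Then $\mu_p\to0$ and, for $x\in B_{R\mu_p}(y_p)$,
\[
\Big(\frac{|u_p(x)|}{a_p}\Big)^{p-1}\le\frac{|y_p|^2}{|x|^2}\le\Big(1-\frac{R\mu_p}{|y_p|}\Big)^{-2}\longrightarrow1 .
\]
So Lemma \ref{lem:bubble} applies. The $m$ points $gy_p$, $g\in G$, are at mutual distance at least $2|y_p|\sin(\pi/m)$, so the balls $B_{R\mu_p}(gy_p)$ are disjoint for large $p$. By symmetry $u_p$ has the same sign in all of them. For that sign, \eqref{mass} gives
\[
\liminf\,p\int_\Omega(u_p^\pm)^{p+1}\ge m\int_{B_R}e^U .
\]
Letting $R\to+\infty$ contradicts \eqref{upper}. Thus $p|x|^2|u_p(x)|^{p-1}\le C$.

Since $\|u_p\|_\infty\le C$, it follows that $p|u_p|^p\le C|x|^{-2}$ in $B_{|x|/2}(x)$. Lemma \ref{lem:grad} with $r=|x|/2$ then gives $p|x||\nabla u_p(x)|\le C$.
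\end{proof}

Evaluating \eqref{key} at $x_p^\pm$, we obtain
\begin{equation}\label{points}
|x_p^\pm|\le C\mu_p^\pm .
\end{equation}
In particular $u_p(O)>0$, by Lemma \ref{lem:bubble} at $x_p^+$.

\section{$G$-symmetric case: the minimum points and proof of Theorem \ref{main}}\label{sec:min}

Set $\rho_p:=|x_p^-|$, which is positive because $u_p(O)>0$, and
\[
\xi_p:=\frac{x_p^-}{\rho_p},\qquad \ell_p:=\frac{\rho_p}{\mu_p^-},\qquad
w_p(x):=p\Big(\frac{u_p(\rho_px)}{u_p(x_p^-)}-1\Big).
\]
By \eqref{points}, $\ell_p\le C$ and $\rho_p\to0$. We have $w_p\le0=w_p(\xi_p)$, and $|\nabla w_p|\le C/|x|$ by \eqref{key}. Integrating from $\xi_p$ along the unit circle and then along a ray gives
\begin{equation}\label{log}
|w_p(x)|\le C\big(1+\big|\log|x|\big|\big)\qquad\mbox{for all }x\ne0 .
\end{equation}

\begin{proposition}\label{prop:nodal}
For every $\ep>0$ we have $u_p<0$ in $\Omega\setminus B_{\ep\rho_p}$ when $p$ is large.
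\end{proposition}

\begin{proof}
By \eqref{log}, $w_p>-p$ on $\partial B_\ep$ for large $p$, which means that $u_p<0$ on $\partial B_{\ep\rho_p}$. Since there are two nodal regions, $\{u_p>0\}$ is connected. It contains $O$ and misses this circle, so it lies inside. In the connected set $\Omega\setminus\bar B_{\ep\rho_p}$ the function $u_p$ is therefore nonpositive and subharmonic. By the strong maximum principle it is negative there.
\end{proof}

\begin{proposition}\label{prop:min}
Assertion {\rm iv)} of Theorem \ref{main} holds.
\end{proposition}

\begin{proof}
\emph{Step 1. The limit equation.} The sets $\Omega/\rho_p$ exhaust $\R^2$, and in them
\[
-\Delta w_p=\ell_p^2\Big(1+\frac{w_p}p\Big)_+^p-f_p,\qquad f_p(x):=\frac{p\rho_p^2}{a_p^-}\,u_p^+(\rho_px)^p\ge0 .
\]
The first term on the right is bounded, since $w_p\le0$. The support of $f_p$ shrinks to the origin, by Proposition \ref{prop:nodal}. Its mass
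\[
h_p:=\int_{\R^2}f_p=\frac p{a_p^-}\int_\Omega(u_p^+)^p
\]
is bounded by Lemma \ref{lem:basic}, and $\liminf h_p\ge8\pi$ by \eqref{posmass}, since $a_p^-\le a_p^+$.

Pass to a subsequence along which $\xi_p\to\xi$, $\ell_p\to\ell\ge0$ and $h_p\to h\ge8\pi$. By \eqref{log} and elliptic estimates we may also assume that $w_p\to W$ in $C^1_{loc}(\R^2\setminus\{0\})$. By \eqref{log} and dominated convergence, $w_p\to W$ in $L^1_{loc}(\R^2)$ as well. Hence
\begin{equation}\label{W}
-\Delta W=\ell^2e^W-h\delta_0\ \mbox{ in }\mathcal D'(\R^2),\qquad W\le0=W(\xi).
\end{equation}
If $\ell=0$, then $W$ is harmonic in $\R^2\setminus\{0\}$ with a maximum at $\xi$. So $W\equiv0$, which contradicts $h>0$. Thus $\ell>0$.

Put $V(x):=W(x/\ell)$ and $x_\infty:=-\ell\xi=-\lim x_p^-/\mu_p^-$. Then $-\Delta V=e^V-h\delta_0$ and
\[
v_p^-(x)=w_p(\xi_p+x/\ell_p)\longrightarrow V(x-x_\infty)\quad\mbox{in }C^1_{loc}(\R^2\setminus\{x_\infty\}).
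\]
By Fatou's lemma, \eqref{upper} and $\liminf a_p^-\ge1$,
\begin{equation}\label{Vmass}
\int_{\R^2}e^V\le\liminf\,\ell_p^2\int_{\R^2}\Big(1+\frac{w_p}p\Big)_+^{p+1}
=\liminf\frac p{(a_p^-)^2}\int_\Omega(u_p^-)^{p+1}<8\pi m .
\end{equation}
So $V$ solves \eqref{sing} with $H=-h$.

\smallskip
\emph{Step 2. The explicit formula.} Let $\gamma:=1+h/(4\pi)$ and $\phi:=V-(2\gamma-2)\log|x|$. Then $-\Delta\phi=e^V=|x|^{2\gamma-2}e^\phi$ in $\mathcal D'(\R^2)$. As $e^V\le1$, elliptic regularity gives $\phi\in C^1$ and then $\phi\in C^2(\R^2)$. So (B) applies, and $\gamma<m$ by \eqref{Vmass}.

If $c\ne0$, then $\phi$ has exactly $\gamma$ maximum points, the roots of $z^\gamma=c$. This is impossible, because $\phi$ is $G$-invariant and every nonzero orbit has $m$ points. Hence $c=0$, and $V=V(r)$ has the form in \eqref{V}. By \eqref{W}, $V'(\ell)=V(\ell)=0$. The first condition gives $\lambda\ell^{2\gamma}=(\gamma-1)/(\gamma+1)$, and the second then gives $\ell^2=2(\gamma^2-1)$.
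\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assertion i) follows from \eqref{points} and $\mu_p^\pm\to0$. Assertions ii), iii) and iv) are contained in Propositions \ref{prop:nodal}, \ref{prop:max} and \ref{prop:min}. For v), choose $D$ with $\Omega\subset B_D$ and integrate the bound $p|\nabla u_p|\le C/|x|$ outwards along rays. This gives $p|u_p(x)|\le C\log(D/|x|)$. Thus $pu_p$ is bounded in $C^1_{loc}(\bar\Omega\setminus\{O\})$, which implies v).
\end{proof}

\begin{remark}
The assumptions $NL_p\cap\partial\Omega=\emptyset$ and $O\notin NL_p$ were never used. The numbers $\alpha$ and $|G|$ enter only through the inequality $(\alpha-1)e<|G|$, so the proof also covers the higher energy version in \cite[Remark 4.6]{DIP}.
\end{remark}

\section{Further results: the limit values}\label{sec:further}

The limits of the heights and energies were the subject of conjectures (C1)--(C3) in \cite{DIP}. They were determined in \cite[Theorem 1.9]{WWWZ} and agree with the radial values of \cite{GGP}. Estimate \eqref{key} gives a short route to them, and shows that $\ell$ does not depend on the subsequence.

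\begin{proposition}\label{prop:values}
Let $t\simeq2.09$ be the unique positive root of $2\log t=1+1/t$. Under the hypotheses of Theorem \ref{main}, as $p\to+\infty$,
\[
a_p^-\to A^-:=e^{1/(2t+2)},\qquad a_p^+\to A^+:=tA^-,\qquad \frac{|x_p^-|}{\mu_p^-}\to\sqrt{8t(t+1)},
\]
\[
p\int_\Omega|\nabla u_p^+|^2\to8\pi(A^+)^2,\qquad p\int_\Omega|\nabla u_p^-|^2\to8\pi(1+2t)(A^-)^2 .
\]
\end{proposition}

\begin{proof}
Take a subsequence as in Proposition \ref{prop:min} along which also $x_p^+/\mu_p^+\to b$ and $a_p^\pm\to A^\pm\in[1,+\infty)$. Put $t:=A^+/A^-$. It suffices to show that these numbers have the stated values. Let
\[
s_p^\pm(x):=p\Big(\frac{\pm u_p(\mu_p^\pm x)}{a_p^\pm}-1\Big)\le0,\qquad g_p^\pm:=\Big(1+\frac{s_p^\pm}p\Big)_+\le1 .
\]
Then $s_p^-\to V$ and $s_p^+\to U(\cdot-b)$ in $C^1_{loc}(\R^2\setminus\{0\})$, and $b=0$ by symmetry. By \eqref{key}, the oscillation of $s_p^\pm$ on each circle $\partial B_r$ is at most $C$.

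\smallskip
\emph{Step 1. We have $(g_p^\pm)^p\le C(1+|x|)^{-3}$.} As $r\to+\infty$, $rU'\to-4$ and $rV'\to-2\gamma-2$. So we can fix $R$ such that the circular means $\bar s_p^\pm$ satisfy $R\,(\bar s_p^\pm)'(R)\le-3$ for large $p$. Let $r>R$.

Suppose first that $g_p^\pm>0$ on $\partial B_r$. We claim that $g_p^\pm>0$ in the annulus $R\le|x|\le r$. For the sign $-$, this follows from Proposition \ref{prop:nodal} and the simple connectedness of $\Omega$. For the sign $+$, Proposition \ref{prop:nodal} gives $r\mu_p^+<\rho_p$. The connected set $\{u_p<0\}$ contains $x_p^-$, so it misses $B_{r\mu_p^+}$, and the claim follows from the maximum principle. Hence $s_p^\pm$ is superharmonic in the annulus, so $r(\bar s_p^\pm)'\le-3$ there and $\bar s_p^\pm(r)\le-3\log(r/R)$. By the oscillation bound, $(g_p^\pm)^p\le e^{s_p^\pm}\le Cr^{-3}$ on $\partial B_r$.

If instead $g_p^\pm$ vanishes somewhere on $\partial B_r$, the oscillation bound gives $(g_p^\pm)^p\le(C/p)^p$ on $\partial B_r$. This suffices, because $g_p^\pm=0$ outside a ball of radius $C/\mu_p^\pm\le C^p$.

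\smallskip
\emph{Step 2. The masses.} By dominated convergence, for $j=0,1$,
\begin{equation}\label{masses}
p\int_\Omega(u_p^+)^{p+j}\to8\pi(A^+)^{1+j},\qquad p\int_\Omega(u_p^-)^{p+j}\to8\pi\gamma(A^-)^{1+j}.
\end{equation}
In particular $h=8\pi t$, so that $\gamma=1+2t$ and $\ell^2=8t(t+1)$. Step 1 also gives
\begin{equation}\label{logmoment}
p\int_\Omega(u_p^\pm)^p\,\Big|\log\frac{|y|}{\mu_p^\pm}\Big|\,dy\le C .
\end{equation}

\smallskip
\emph{Step 3. The heights.} For $x$ near $O$ we have $\Gamma(x,y)=-\frac1{2\pi}\log|x-y|+O(1)$, uniformly in $y\in\Omega$. The mean of $\log|x-y|$ over $|x|=r$ is $\log\max\{r,|y|\}$. By Green's formula and \eqref{logmoment}, the mean of $u_p$ over a small circle $\partial B_r$ is therefore
\[
-\frac{\log\max\{r,\mu_p^+\}}{2\pi}\int_\Omega(u_p^+)^p+\frac{\log\max\{r,\mu_p^-\}}{2\pi}\int_\Omega(u_p^-)^p+O\Big(\frac1p\Big).
\]
For $r=\mu_p^\pm$ this mean tends to $\pm A^\pm$. Since $\mu_p^+\le\mu_p^-$ and $p^{-1}\log\mu_p^\pm\to-\frac12\log A^\pm$, we obtain from \eqref{masses}
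\[
A^+=2A^+\log A^+-2\gamma A^-\log A^-,\qquad -A^-=2(A^+-\gamma A^-)\log A^- .
\]
Subtracting gives $1+1/t=2\log t$. The second identity, with $\gamma=1+2t$, gives $\log A^-=1/(2t+2)$. The energies are given by \eqref{masses} with $j=1$.
\end{proof}

\end{document}
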